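# Binding and radiative instability of magnetic soliton molecules at all miscible couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oppositely polarized magnetic solitons in a binary Bose-Einstein condensate form bound states, or molecules, whose dissociation energy has been derived assuming a uniform total density. We remove this assumption and treat the full Gross-Pitaevskii equations on the line for every coupling $0<g_{12}<g$. We prove that opposite polarizations attract, and like polarizations repel, at all separations. We also enclose the dissociation energy between explicit bounds, which fix its leading correction and differ by 0.06% for realistic parameters. We then prove that the molecule at the bottom of the potential well is linearly and nonlinearly unstable, both at rest and at every speed below that of spin sound. The growth rate is obtained in closed form at both ends of the coupling range.

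## I. INTRODUCTION

Mixtures of two Bose-Einstein condensates support solitary waves that have no counterpart in a single superfluid. Near the miscibility threshold the simplest is the magnetic soliton, a localized polarization on a nearly flat total density. It was described by Qu, Pitaevskii and Stringari [1] and later observed [2,3].

Bound pairs of such solitons go back to Öhberg and Santos [4]. Röhrs, Qu and Bisset [5] computed the interaction potential numerically and found a well centered at zero separation. Within the uniform-density approximation they derived the dissociation energy $E_c=2n\hbar c_s$. That approximation makes the well infinitely deep, so it cannot describe the state at the bottom, which is a dark-dark soliton.

This state was studied by Morera *et al.* [6], who obtained its vibration frequency for weak interspecies coupling. In rings and traps they found alternating windows of stability and instability (see also Ref. [7]). From the zero modes at $g_{12}=0$ and $g_{12}=g$, they argued that it should be unstable in between on an infinite line.

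In this paper, we establish the shape of the potential and bound the dissociation energy without approximating the Gross-Pitaevskii equations (GPEs). We show that the dark-dark soliton is the only stationary molecule. We then prove the instability anticipated in Ref. [6], extend it to moving molecules and to the nonlinear dynamics, and calculate its rate. The key step is to show that no coupling allows the vibration to decouple from spin sound. All results are analytical.

## II. FORMALISM

### A. System and methods

We consider a balanced mixture on an infinite line, with one-dimensional couplings $g_{11}=g_{22}=g$ and $0<g_{12}<g$. The background density is $n_0$ per component, and $n=2n_0$. The speeds of density and spin sound are given by $mc_d^2=(g+g_{12})n_0=\mu$ and $mc_s^2=(g-g_{12})n_0$. The only dimensionless parameter is

$$
\epsilon=\frac{g-g_{12}}{g+g_{12}}=\frac{c_s^2}{c_d^2}\in(0,1).
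$$

We measure density in $n_0$, length in $\hbar/mc_d$, time in $2\hbar/\mu$ and energy in $n_0\hbar c_d/2$, so that $n\hbar c_s=4\sqrt\epsilon$. With $n_j=|\psi_j|^2$, $\rho=n_1+n_2$ and $s=n_1-n_2$, the GPEs become

$$
i\partial_t\psi_{1,2}=-\partial_x^2\psi_{1,2}+(\rho-2\pm\epsilon s)\psi_{1,2}. \tag{1}
$$

The excitation energy at fixed chemical potentials is

$$
\mathcal E=\int\left(|\psi_1'|^2+|\psi_2'|^2+W\right)dx,\qquad W=\tfrac12(\rho-2)^2+\tfrac\epsilon2s^2 . \tag{2}
$$

In Ref. [5], solitons at rest are prepared by imposing $\pi$ phase steps and relaxing the energy. A phase step forces a node, which we call a pin. We therefore define three minima of $\mathcal E$:

- $E_{\rm MS}$, with $\psi_1(0)=0$;
- $E_{\uparrow\downarrow}(d)$, with $\psi_1(0)=\psi_2(d)=0$;
- $E_{\uparrow\uparrow}(d)$, with $\psi_1(0)=\psi_1(d)=0$.

The dissociation energy is $E_c=2E_{\rm MS}$. The potentials are $V=E_c-E(d)$, where the sign accounts for the negative soliton mass, as in Ref. [5].

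Replacing $\psi_j$ by $f_j=|\psi_j|$ does not raise $\mathcal E$. Since $W\ge\epsilon\sum_j(f_j-1)^2$, minimizers with $f_j-1\in H^1$ exist. They are unique because $\mathcal E$ is strictly convex in $(n_1,n_2)$. Away from the pins they solve the stationary GPEs. Each $f_j$ is positive beyond its outermost pins, since a further zero would be a double zero and would make $f_j$ vanish on a half-line. The single-pin minimizer is even, and reversing the sign of $f_1$ for $x<0$ gives the magnetic soliton at rest.

### B. Parameters and considerations for experiments

For illustration we use the $^{87}$Rb parameters of Ref. [5], with scattering lengths $100\,a_0$ and $95\,a_0$ and a spin healing length of $0.4703\,\mu$m. They give $\epsilon=1/39$, $\mu/\hbar\approx3.2\times10^4\,{\rm s}^{-1}$ and $c_d\approx4.9$ mm/s.

## III. DISSOCIATION ENERGY BEYOND THE UNIFORM-DENSITY APPROXIMATION

For every $0<\epsilon<1$, the dissociation energy satisfies

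$$
\boxed{\ \frac1{\sqrt{1+3\epsilon/2}}\ \le\ \frac{E_c}{2n\hbar c_s}\ \le\ 1-\frac{15\epsilon}{20+48\epsilon}\ } \tag{3}
$$

The value of Ref. [5] is thus always an overestimate. The bounds agree to first order, so

$$
E_c=2n\hbar c_s\left[1-\tfrac34\epsilon+O(\epsilon^2)\right].
$$

For $\epsilon=1/39$, the ratio in Eq. (3) lies between $0.9813$ and $0.9819$.

To obtain the lower bound, take functions $h_j$ that tend to 1 exponentially and are positive except for linear zeros at the pins of component $j$. Assume that $u_j=h_j''/h_j$, evaluated off the pins, is bounded and integrable. Integration by parts gives

$$
\int(f_j'^2+u_jf_j^2)\,dx=\int(f_j'-f_jh_j'/h_j)^2dx\ge0 .
$$

No boundary term arises at a pin $x_p$, because $f_j^2=o(|x-x_p|)$. Minimizing pointwise over $\rho$ and $s$, with $u_\pm=(u_1\pm u_2)/2$, we find

$$
\mathcal E\ge\int(W-u_1n_1-u_2n_2)\,dx\ge-\int\left(2u_++\frac{u_+^2}{2}+\frac{u_-^2}{2\epsilon}\right)dx. \tag{4}
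$$

We choose $h_{1,2}=\sqrt{1\mp S}$ with $S=\operatorname{sech}\kappa x$, for which $u_+=-\frac34\kappa^2S^2$ and $u_-=-\frac12\kappa^2S$. The integrals of $S^2$, $S^4$ and $S^6$ are $2/\kappa$, $4/(3\kappa)$ and $16/(15\kappa)$. Hence

$$
E_{\rm MS}\ge3\kappa-\left(\frac38+\frac1{4\epsilon}\right)\kappa^3 .
$$

The optimal value $\kappa^2=4\epsilon/(1+3\epsilon/2)$ gives $E_{\rm MS}\ge2\kappa$, which is the lower bound.

For the upper bound, we combine the polarization profile of Ref. [1] with a dip in the total density. We take $\kappa=2\sqrt\epsilon$, $\rho=2-aS^2$ and $s=-\rho S$, with $0\le a\le1$. The gradient terms in Eq. (2) equal $\rho'^2/(4\rho)+\rho\kappa^2S^2/4$. Using $\rho\ge1$ in the first of them,

$$
E_{\rm MS}\le\sqrt\epsilon\left[4-2a+\left(\frac45+\frac1{3\epsilon}\right)a^2\right].
$$

At $a=15\epsilon/(5+12\epsilon)<1$ the right side equals $\sqrt\epsilon(4-a)$, which completes the proof of Eq. (3).

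## IV. ANALYTICAL RESULTS

### A. Soliton-soliton interaction potential

For every $0<\epsilon<1$, the following statements hold.

1. $V_{\uparrow\downarrow}(d)$ increases strictly with $d\ge0$, from $V_{\uparrow\downarrow}(0)=E_c-\frac43n\hbar c_d$ to zero.
2. $V_{\uparrow\uparrow}(d)$ decreases strictly from $E_{\rm MS}$ to zero.
3. Up to translations and phases, $\psi_1=\psi_2=\tanh x$ is the only finite-energy stationary solution of Eq. (1) with exactly one node in each component.

Together with Eq. (3), the first statement gives a well depth of $6.36\,n\hbar c_s$ at $\epsilon=1/39$.

*End points.* If both pins are at the origin, put $\rho=2f^2$. Then

$$
\mathcal E\ge2\int\left[f'^2+(1-f^2)^2\right]dx\ge4\int\left|f'(1-f^2)\right|dx\ge\tfrac{16}3 .
$$

Equality holds for $f_1=f_2=|\tanh x|$, and $16/3$ is $\frac43n\hbar c_d$ in physical units. By definition, $E_{\uparrow\uparrow}(0)=E_{\rm MS}$.

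For large $d$, gluing two truncated solitons gives $E(d)\le E_c+o(1)$ for either polarization. The $H^1$ norms of $f_j-1$ are then uniformly bounded, so some unit interval between the pins carries a squared norm $O(1/d)$. Cutting there produces two single-pin configurations at a cost $O(1/d)$. Hence $E(d)\to E_c$.

*Monotonicity.* We use two-point rearrangement [8]. Let a bar denote reflection about a point $x_0$, and define

$$
(\tilde f_1,\tilde f_2)=
\begin{cases}
\big(\min(f_1,\bar f_1),\ \max(f_2,\bar f_2)\big),&x<x_0,\\
\big(\max(f_1,\bar f_1),\ \min(f_2,\bar f_2)\big),&x>x_0 .
\end{cases}
$$

This preserves every contribution to $\mathcal E$ that involves only one component. The remaining term in $W$ is $(1-\epsilon)(n_1-1)(n_2-1)$, so

$$
\mathcal E[f]-\mathcal E[\tilde f]=(1-\epsilon)\int_{x_0}^\infty\max\{0,(n_1-\bar n_1)(n_2-\bar n_2)\}\,dx\ge0 . \tag{5}
$$

Take $0\le d_1<d_2$ and $x_0=(d_1+d_2)/2$. The rearrangement keeps the pin of $f_1$ at the origin. It turns a zero of $f_2$ at $d_1$ into one at $d_2$, and a zero of $f_1$ at $d_2$ into one at $d_1$. Applied to the minimizers, it gives

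$$
E_{\uparrow\downarrow}(d_2)\le E_{\uparrow\downarrow}(d_1),\qquad E_{\uparrow\uparrow}(d_1)\le E_{\uparrow\uparrow}(d_2).
$$

For strictness it suffices to consider $d_1>0$. Suppose that either inequality is an equality. Then $f$ and $\tilde f$ are both minimizers, and Eq. (5) vanishes. Near $x=2x_0$ we have $f_1>\bar f_1$, which forces $f_2\le\bar f_2$, so $\tilde f=f$ there.

Both configurations solve the same ordinary differential equations for $x>d_2$, so they coincide on $[d_2,\infty)$. However, one has a pin at $d_2$, while both components of the other are positive there. This contradiction proves statements 1 and 2.

*Uniqueness.* A stationary component with a node carries no current, so it is real up to a phase. Let the nodes be at $0$ and $d\ge0$. The moduli approach the hyperbolic equilibrium $(1,1)$ exponentially and can serve as the $h_j$ in Eq. (4). Both inequalities are then saturated by the solution itself, which is therefore the pinned minimizer. This settles the case $d=0$.

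If $d>0$, rearrangement about $x_0=0$ keeps both pins, so by uniqueness it leaves the minimizer unchanged. Thus $D=f_1-\bar f_1\ge0$ and $\bar n_2\ge n_2$ for $x>0$. Subtracting the stationary equations gives

$$
D''=C(x)D-(1-\epsilon)\bar f_1(\bar n_2-n_2)
$$

with $C$ bounded. Smoothness of $\psi_1$ implies $D(0)=D'(0^+)=0$, and Gronwall's inequality yields $D\equiv0$. It follows that $\bar n_2=n_2$, so $\psi_2$ has a second node at $-d$. This contradiction proves statement 3.

### B. Instability of the molecule

The stationary molecule belongs to the traveling family

$$
\psi_1=\psi_2=\Phi(x-2vt),\qquad\Phi(x)=\beta\tanh\beta x+iv,\qquad\beta=\sqrt{1-v^2},
$$

whose physical velocity is $vc_d$. From now on $S=\operatorname{sech}\beta x$ and $z=\tanh\beta x$. In the comoving frame, a spin perturbation $\psi_{1,2}=\Phi\pm w$ obeys

$$
\partial_tw=-i\mathcal Lw,\qquad
\mathcal Lw=-w''+2ivw'-2\beta^2S^2w+4\epsilon\,\Phi\operatorname{Re}(\Phi^*w). \tag{6}
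$$

In-phase perturbations obey Eq. (6) with $\epsilon=1$. This is the problem for a scalar dark soliton, which has no growing modes [9]. We treat Eq. (6) as a system for the real and imaginary parts of $w=p+iq$, and seek modes proportional to $e^{\lambda t}$.

Our central result is the following.

> For every $0<g_{12}<g$ and every speed below $c_s$, that is, $v^2<\epsilon$, Eq. (6) has a localized mode with $\operatorname{Re}\lambda>0$. At rest, the eigenvalues off the imaginary axis form exactly one complex quartet $\pm\Gamma\pm i\Omega$, with $\Gamma,\Omega>0$. The instability also holds nonlinearly, modulo translations and phase rotations.

The proof has three steps.

First, the molecule has a negative-energy direction, which pulls its two solitons apart. Let $Q[w]=\operatorname{Re}\int w^*\mathcal Lw\,dx$. Translation invariance gives $\mathcal L\Phi'=0$ at $\epsilon=1$, and therefore

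$$
Q[\Phi']=-4(1-\epsilon)\int[\operatorname{Re}(\Phi^*\Phi')]^2dx=-\tfrac{16}{15}(1-\epsilon)\beta^5<0 . \tag{7}
$$

Second, this direction cannot be carried by an undamped localized vibration. Spin sound is gapless, so such a vibration would be an eigenvalue embedded in the continuum. Perturbation theory cannot exclude this at intermediate couplings. We show in Appendix A that Eq. (6) has no nonzero $H^1$ solution for any imaginary $\lambda$, including $\lambda=0$.

Third, we use the index theorem of Lin and Zeng [10]. Let $X$ be a real Hilbert space and $\mathcal L:X\to X^*$ a bounded symmetric operator with finite-dimensional kernel. Suppose that $X=X_-\oplus\ker\mathcal L\oplus X_+$, with $\mathcal L$ negative definite on the finite-dimensional space $X_-$ and uniformly positive on $X_+$. If $J:X^*\supset D(J)\to X$ satisfies $J^*=-J$, then

$$
k_r+2k_c+2k_i+k_0=\dim X_- . \tag{8}
$$

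Here $k_r$ and $k_c$ count, with multiplicity, the eigenvalues of $J\mathcal L$ on the positive axis and in the open first quadrant. The numbers $k_i$ and $k_0$ count nonpositive directions of $\mathcal L$ in, respectively, the generalized eigenspaces on the positive imaginary axis and the generalized kernel modulo $\ker\mathcal L$.

Appendix B verifies these hypotheses for $v^2<\epsilon$ and shows that the second step gives $k_i=k_0=0$. Equations (7) and (8) then imply $k_r+2k_c\ge1$, which is the linear instability. The same appendix shows that $k_r=0$ and $k_c=1$ at rest. Appendix C proves the nonlinear statement.

### C. Growth rates

Write $\lambda=-i\omega$ with $\omega=\Omega+i\Gamma$. For any fixed $|v|<1$ and $\epsilon\to0$, Appendix D gives $\Omega=1-\frac23(1+2v^2)\epsilon+O(\epsilon^2)$ and

$$
\boxed{\ \Gamma=\frac{\pi^2\epsilon^2}{9\beta k_v}\sum_\pm(k_v\pm v)^2\operatorname{sech}^2\frac{\pi(k_v\pm2v)}{2\beta}+O(\epsilon^3)\ } \tag{9}
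$$

where $k_v=\sqrt{1+v^2}$. The two terms describe spin waves emitted forward and backward. Both are positive, so for sufficiently small $\epsilon$ the instability also extends to any given speed below $c_d$.

At rest, the two limiting rates in physical units are

$$
\Gamma\simeq
\begin{cases}
\dfrac{\pi^2}{9\cosh^2(\pi/2)}\left(\dfrac{g-g_{12}}{g+g_{12}}\right)^2\dfrac\mu\hbar, & g_{12}\to g,\\[3mm]
\dfrac2{15}\dfrac{g_{12}}g\dfrac\mu\hbar, & g_{12}\to0 .
\end{cases} \tag{10}
$$

In the second limit we find $\Omega\simeq\sqrt{8g_{12}/(15g)}\,\mu/\hbar$, which reproduces the frequency of Ref. [6].

For the parameters of Sec. II B, the leading term gives $\Gamma\approx3.7\,{\rm s}^{-1}$. The emitted waves travel about 1.3 mm in the time $1/\Gamma$. The $30\,\mu$m system of Ref. [5] is much shorter, so its discrete spectrum should instead produce windows of the kind found in Ref. [6]. Moreover, an exactly symmetric initial state never excites $w$. Our result is therefore compatible with the stationary evolution reported in Ref. [5].

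## V. DISCUSSION

We have shown that the interaction between oppositely polarized magnetic solitons is a single well of finite depth at every repulsive miscible coupling, and we have bounded its dissociation threshold. The well nevertheless holds no stable stationary molecule on the infinite line. Because the solitons have negative mass, its bottom is a maximum of the energy with respect to their separation. Emitting spin sound therefore amplifies the vibration.

This mechanism is familiar from perturbation theory for embedded modes of negative energy [11] and for weakly pinned dark solitons [12]. Here the instability is shown to hold throughout the coupling range, with no exceptional values.

The linear results also cover imbalanced mixtures with $0<g_{12}<\min(g_{11},g_{22})$, when the background densities $n_{j0}$ give equal chemical potentials $\mu$. The matrix $g_{jk}n_{k0}/\mu$ then has eigenvalues $1$ and $\epsilon=1-g_{12}(n_{10}+n_{20})/\mu\in(0,1)$. Diagonalizing it reduces the linearization about $\psi_j=\sqrt{n_{j0}}\,\Phi$ to Eq. (6).

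We have not followed the instability all the way to dissociation, and Eq. (9) does not give the lifetime of a loosely bound molecule. Stability above the speed of spin sound also remains open away from small $\epsilon$. Experimentally, long samples or absorbing ends would favor a measurement of Eq. (10).

## APPENDIX A: ABSENCE OF UNDAMPED LOCALIZED MODES

We analyze the equation in the complex $z$ plane, an idea used for bright solitons by Perelman [13] and by Krieger and Schlag [14]. Put $y=\beta x$, $\gamma=v/\beta$, $\Lambda=\lambda/\beta^2$ and $L_0=-\partial_y^2-2(1-z^2)$. The eigenvalue problem is

$$
-\Lambda q=L_0p-2\gamma\,\partial_yq+4\epsilon z(zp+\gamma q), \tag{A1}
$$

$$
\Lambda p=L_0q+2\gamma\,\partial_yp+4\epsilon\gamma(zp+\gamma q). \tag{A2}
$$

Since $\partial_y=(1-z^2)\partial_z$, its only singular points are $z=\pm1,\infty$, and all three are regular. As $x\to\pm\infty$, the wave numbers of solutions $e^{ikx}$ satisfy

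$$
k^2(k^2+4\epsilon)-(\omega+2vk)^2=0 . \tag{A3}
$$

For real $\omega$, this real quartic is nonpositive at $k=0$, so it has at least two real roots, counted with multiplicity. Real roots do not give square-integrable solutions. A localized mode therefore requires the remaining roots to be $k=\beta(r\pm i\sigma)$ with $\sigma>0$.

At each end, the mode must be the single Frobenius solution belonging to the decaying root. Hence

$$
(p,q)=e^{iry}S^\sigma\big(P(z),R(z)\big),
$$

with $P$ and $R$ analytic at both $z=1$ and $z=-1$. They are consequently entire. Since infinity is a regular singular point, they grow at most polynomially, so they are polynomials.

On these polynomials $\partial_y$ acts as $(1-z^2)\partial_z-\sigma z+ir$. In particular, $L_0$ acts as

$$
\begin{aligned}
1&\mapsto[2-\sigma(\sigma+1)]z^2+2i\sigma rz+\sigma+r^2-2,\\
z&\mapsto[2-(\sigma+1)(\sigma+2)]z^3+2ir(\sigma+1)z^2+(3\sigma+r^2)z-2ir .
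\end{aligned}
$$

Let $N$ be the degree of the pair $(P,R)$ and put $M=\sigma+N$. Define $\nu\in(1,2)$ by $\nu(\nu+1)=2+4\epsilon$. The $z^{N+2}$ terms of Eqs. (A1) and (A2) give

$$
[\nu(\nu+1)-M(M+1)]P_N=0,\qquad[2-M(M+1)]R_N=0 .
$$

Either $M=1$ and $P_N=0$, or $M=\nu$ and $R_N=0$. Since $\sigma>0$ and $\nu<2$, only three cases remain.

(i) $\sigma=1$ and $(P,R)=(0,1)$. The $z$ term of Eq. (A1) gives $\gamma=0$. Equation (A2) becomes $2irz+r^2-1\equiv0$, which is impossible.

(ii) $\sigma=\nu$ and $(P,R)=(1,0)$. Equation (A1) becomes $2i\nu rz+\nu+r^2-2\equiv0$. This requires $\nu=2$, which is excluded.

(iii) $\sigma=\nu-1$ and $(P,R)=(z+P_0,R_0)$. The $z^2$ terms give $2\nu(P_0+ir)=0$ and $(2-\nu)(1+\nu)(R_0-\gamma)=0$. The $z$ term of Eq. (A1) then reads

$$
3\sigma+(2\sigma+1)r^2+2(\sigma+2\epsilon)\gamma^2=0,
$$

whose left side is positive.

No localized mode with real $\omega$ exists.

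## APPENDIX B: COUNTING THE UNSTABLE MODES

Choose a smooth real $\vartheta(x)$ with $e^{i\vartheta}=\Phi(\pm\infty)$ for $\pm x\ge1$, and write $w=e^{i\vartheta}(a+i\phi)$ with $a$ and $\phi$ real. Let $X$ be the completion of $C_c^\infty$ in the norm given by $\|a\|_{H^1}^2+\|\phi'\|_{L^2}^2+\phi(0)^2$. For compactly supported $w$,

$$
Q[w]=\int\left[a'^2+(\phi'-2va)^2+4(\epsilon-v^2)a^2\right]dx+\phi(0)^2+Q_1[w].
$$

Apart from $-\phi(0)^2$, every term of $Q_1$ has an exponentially decaying coefficient and at most one derivative. Thus $Q_1$ is compact on $X$. For $v^2<\epsilon$ the other terms are coercive, so $\mathcal L$ has the decomposition required for Eq. (8).

Let $J$ be multiplication by $-i$ on $D(J)=\{f\in X^*:-if\in X\}$. Since $H^1$ is dense in $X$, we have $X^*\subset H^{-1}$. Any $f\in D(J)$ also has $f'\in L^2$, and these two properties imply $f\in H^1$. The pairings on $D(J)$ are thus ordinary integrals, and $J$ is skew-symmetric. Testing against $C_c^\infty$ shows that $D(J^*)\subset D(J)$, so $J^*=-J$.

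The range of $J$ lies in $H^1$, and hence so does every eigenvector with $\lambda\ne0$. Since $J$ is injective, a generalized kernel larger than $\ker\mathcal L$ would contain a Jordan chain, and would likewise produce a zero mode in $H^1$. Appendix A therefore gives $k_i=k_0=0$.

At rest, the eigenvalue problem is $\lambda p=L_-q$ and $-\lambda q=L_+p$, with

$$
L_-=-\partial_x^2-2S^2,\qquad L_+=-\partial_x^2+4\epsilon-\nu(\nu+1)S^2 .
$$

These are Pöschl-Teller operators. The only negative eigenvalue of $L_-$ is $-1$. The only nonpositive eigenvalue of $L_+$ is $\nu-2$, with eigenfunction $S^\nu$. Thus $k_r+2k_c=2$.

Suppose that $\lambda>0$, with $p$ and $q$ real and exponentially decaying. Choose real $(\alpha_1,\alpha_2)\ne0$ such that $F=\alpha_1p+\alpha_2S^2$ is orthogonal to $S^\nu$. Then $\langle F,L_+F\rangle\ge0$, with equality only for $F=0$.

The function $Y=\alpha_1q/\lambda-\alpha_2/2$ satisfies $L_-Y=F$, so it is orthogonal to $S^\nu$ in the quadratic form of $L_-$. That form has one negative direction, and it is negative on $S^\nu$ because $L_-\le L_+$. It is therefore nonnegative on $Y$, that is, $\langle F,Y\rangle\ge0$.

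On the other hand, $L_+S^2=-4(1-\epsilon)z^2S^2$ and $\lambda\int p\,dx=-2\int S^2q\,dx$ give

$$
\langle F,L_+F\rangle+\lambda^2\langle F,Y\rangle=-\alpha_2^2\left[\tfrac{16}{15}(1-\epsilon)+\lambda^2\right].
$$

Hence $\alpha_2=0$ and $F=0$, so $p=q=0$. We conclude that $k_r=0$ and $k_c=1$.

## APPENDIX C: NONLINEAR INSTABILITY

In the comoving frame, collect the perturbations of both components into a real vector $\mathbf w\in H^1$. It obeys $\partial_t\mathbf w=\mathcal A\mathbf w+\mathcal N(\mathbf w)$, where $\mathcal N$ is a sum of bounded quadratic and cubic maps on $H^1$.

The operator $\mathcal A$ is skew-adjoint up to a bounded term, so $\|(\zeta-\mathcal A)^{-1}\|\le1$ for large $\operatorname{Re}\zeta$. For $\operatorname{Re}\zeta>0$ the asymptotic equations have no real wave numbers. Thus $\zeta-\mathcal A$ is Fredholm there, with index zero by connectedness. The spectrum in this half-plane consists of eigenvalues, all in the spin channel.

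Choose an eigenvalue $\lambda$ whose real part exceeds half the supremum of the real parts, and let $\boldsymbol\chi$ be its eigenvector. Following the classical Lyapunov construction, we seek

$$
\mathbf w(t)=\sum_{j+l\ge1}e^{(j\lambda+l\lambda^*)t}\,\mathbf w_{jl},\qquad\mathbf w_{10}=\mathbf w_{01}^*=\eta\boldsymbol\chi .
$$

For $j+l\ge2$ the equation requires $\mathbf w_{jl}=(j\lambda+l\lambda^*-\mathcal A)^{-1}\mathcal N_{jl}$, where $\mathcal N_{jl}$ is the corresponding coefficient of $\mathcal N(\mathbf w)$. These resolvents exist by the choice of $\lambda$. They are uniformly bounded, because all but finitely many have norm at most 1.

For small $\eta$, the equations define a contraction in the norm $\sum\|\mathbf w_{jl}\|_{H^1}$. We obtain an exact real solution for $t\le0$,

$$
\mathbf w=2\eta\operatorname{Re}(e^{\lambda t}\boldsymbol\chi)+O\!\left(\eta^2e^{2t\operatorname{Re}\lambda}\right).
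$$

The spin density of $\boldsymbol\chi$ is nonzero. Otherwise $\boldsymbol\chi$ would solve Eq. (6) with $\epsilon=0$, which is skew-adjoint and has no growing mode. For a suitable phase of $\boldsymbol\chi$ and a fixed small $\eta$, the solution thus has $\|s\|_{L^2}>0$ at $t=0$, while it converges to the molecule as $t\to-\infty$.

Every translate and phase rotation of the molecule has $s\equiv0$. Arbitrarily small perturbations therefore move a fixed distance away from this whole family.

## APPENDIX D: CALCULATION OF THE GROWTH RATES

We use the kernel of $G(k)=(-\partial_x^2-2\beta^2S^2-k^2)^{-1}$,

$$
G(k;x,x')=\frac{i(\beta z_>-ik)(\beta z_<+ik)}{2k(k^2+\beta^2)}\,e^{ik|x-x'|}, \tag{D1}
$$

where $z_>$ and $z_<$ are evaluated at the larger and smaller of $x$ and $x'$.

### 1. Near the miscibility threshold

With $w=Ae^{-i\omega t}+B^*e^{i\omega^*t}$ and $H_v=-\partial_x^2+2iv\partial_x-2\beta^2S^2$, Eq. (6) becomes

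$$
\begin{aligned}
(H_v-\omega)A&=-2\epsilon\,\Phi\,(\Phi^*A+\Phi B),\\
(H_{-v}+\omega)B&=-2\epsilon\,\Phi^*(\Phi^*A+\Phi B).
\end{aligned} \tag{D2}
$$

At $\epsilon=0$ and $\omega=1$, a normalized solution is $A=0$ and $B_0=\sqrt{\beta/2}\,e^{-ivx}S$. The roots of Eq. (A3) are then $v\pm k_v$ and $-v\pm i\beta$.

Select the outgoing and the decaying Frobenius solution at each end. They are analytic in $(\epsilon,\omega)$, because no other root gives a solution that is smaller by a power of $e^{-2\beta|x|}$. At $\epsilon=0$ their Wronskian factorizes. The factor for $A$ is nonzero, and the factor for $B$ has a simple zero at $\omega=1$.

The implicit function theorem yields an analytic $\omega(\epsilon)$ and a solution $A=\epsilon A_1+\dots$, $B=B_0+\dots$. Projecting the second of Eqs. (D2) on $B_0$ gives $\omega'(0)=-2\int|\Phi B_0|^2dx=-\frac23(1+2v^2)$.

The function $A_1$ is the outgoing solution of $(H_v-1)A_1=-2\Phi^2B_0$. By Eq. (D1), it behaves as $a_\pm e^{i(v\pm k_v)x}$ for $x\to\pm\infty$, where

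$$
|a_\pm|=\frac{\sqrt\beta}{2k_v}|I_\pm|,\qquad I_\pm=\int e^{-iKx}(\pm k_v-i\beta z)\Phi^2S\,dx,\qquad K=2v\pm k_v .
$$

The Fourier transforms of $(\beta z)^jS$, for $j=0,1,2,3$, are $(\pi/\beta)\operatorname{sech}(\pi K/2\beta)$ multiplied by

$$
1,\qquad-iK,\qquad\tfrac12(\beta^2-K^2),\qquad-\tfrac i6K(5\beta^2-K^2).
$$

Using $k_v^2+\beta^2=2$, we find

$$
I_\pm=-\frac{2\pi}{3\beta}(v\pm k_v)\operatorname{sech}\frac{\pi K}{2\beta}.
$$

For real $\epsilon$, Eqs. (D2) imply the flux identity

$$
\Gamma\int_{-\ell}^{\ell}(|B|^2-|A|^2)\,dx=\Big[\operatorname{Im}(A^*A'+B^*B')-v(|A|^2-|B|^2)\Big]_{-\ell}^{\ell}.
$$

We compare Taylor coefficients in $\epsilon$ at fixed $\ell$ and then let $\ell\to\infty$. The decaying solutions and their $\epsilon$ derivatives drop out, leaving

$$
\Gamma=\epsilon^2k_v(|a_+|^2+|a_-|^2)+O(\epsilon^3),
$$

which is Eq. (9). The outgoing roots are real for real $\omega$, and $\partial_\omega k=\pm1/(2k_v)$ at the base point. Since $\Gamma>0$, these waves decay at their respective ends, so the solution is a localized mode.

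### 2. Weak interspecies coupling

Set $v=0$, $\delta=1-\epsilon$, $\kappa^2=k^2+4\epsilon$ and $\omega=k\kappa$. The equation $L_-L_+p=\omega^2p$ becomes

$$
(L_-+\kappa^2)(L_--k^2)p=4\epsilon L_-S^2p .
$$

For $\operatorname{Im}k>0$, it is equivalent to $f=\mathcal Kf$, where $f=Sp$ and

$$
\mathcal K=\frac{4\epsilon}{\kappa^2+k^2}\,S\left[\kappa^2G(i\kappa)+k^2G(k)\right]S .
$$

The pole of Eq. (D1) at $k=0$ acts only on odd functions. On even functions, $\mathcal K$ is therefore compact and analytic near $\delta=k=0$. At that point it is self-adjoint and has the simple eigenvalue 1 with eigenfunction $S^3$, because $(L_-+4)S^2=4S^4$.

This identity and Eq. (D1) give

$$
\begin{aligned}
\langle S^4,G(i\kappa)S^4\rangle&=\tfrac4{15}-\tfrac1{12}(\kappa^2-4)+O\big((\kappa^2-4)^2\big),\\
\langle S^4,G(k)S^4\rangle&=-\tfrac25+\tfrac i2k+O(k^2).
\end{aligned}
$$

In the second line, the constant follows from $G(0)S^4=\frac14S^2-\frac12$. The linear term follows from the formula

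$$
\operatorname{Im}\langle S^4,G(k)S^4\rangle=\frac{\left[\int S^4(k\cos kx-z\sin kx)\,dx\right]^2}{2k(1+k^2)}
$$

for real $k$, together with the fact that the expansion in $ik$ has real coefficients.

Since $\mathcal K$ changes by $O(\delta+|k|^2)$, first-order perturbation theory shows that its eigenvalue equals 1 when

$$
\tfrac4{15}\delta-k^2+\tfrac i2k^3=O\big((\delta+|k|^2)^2\big).
$$

This equation has the root $k=\sqrt{4\delta/15}+i\delta/15+O(\delta^{3/2})$. It has $\operatorname{Im}k>0$ and gives

$$
\omega=\sqrt{\tfrac{16}{15}\delta}+\tfrac{2i}{15}\delta+O(\delta^{3/2}).
$$

With $\delta\simeq2g_{12}/g$ and the time unit $2\hbar/\mu$, this is the second line of Eq. (10). By Appendix B, both expansions at rest describe the unique unstable quartet.
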